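\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lo}[1]{\underline{#1}}
\newcommand{\hi}[1]{\overline{#1}}
\allowdisplaybreaks

\title{Sharp bounds for instrumental variables with unordered treatments: Defier shares and bias with any number of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Heinesen et al.\ (2022) study IV with three unordered treatments when the irrelevance and next-best assumptions fail. They express the bias in terms of unidentified quantities and bound the shares of defiers. We derive the exact identified sets for both the shares and the bias, for any outcome with a finite mean. Their upper bounds on the shares turn out not to be sharp, and the data can reveal that IV has the wrong sign even when the first stage shows no trace of defiers. With three treatments we add no assumption to theirs. The formulas hold for any number of treatments if each individual has a single default choice. We also find the optimal constant that converts a bound on effect heterogeneity into a bound on the bias. Under monotonicity alone, in contrast, it is NP-hard to tell whether the bias must be zero or is entirely unrestricted.
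\end{abstract}

\section{Introduction}

With several unordered treatments and heterogeneous effects, one valid instrument per treatment is not enough to give instrumental variables (IV) estimands a causal interpretation. Kirkeboen et al.\ (2016) obtain local average treatment effects (LATEs) by adding an irrelevance and a next-best assumption. Heinesen et al.\ (2022) ask what happens when these two auxiliary assumptions fail. For three fields of study, they write the bias of IV as a sum of products of defier weights and differences in causal effects (their Proposition 3), and they bound the defier shares using first-stage coefficients (their Proposition 4).\footnote{We refer throughout to the September 2022 version of their paper. As there, the bias is the IV estimand minus the complier LATE.} Neither factor in these products is identified, so their results do not tell us which values of the bias the data allow.

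We answer this question. In the model of Heinesen et al.\ (2022), we give the exact joint identified set for the defier shares and the outcome distributions of the compliers, and hence for the bias. We extend the bounds to any number of fields when each individual has a single default choice, a condition that is automatic with three fields. We then show that a tractable extension without this condition is impossible unless $\mathrm{P}=\mathrm{NP}$.\footnote{The closest work is Bai, Huang and Tabord-Meehan (2026), from whom we take the default condition. They derive its sharp testable implications and sharp \emph{lower} bounds on the probabilities of many substitution patterns, so we do not claim our lower bounds on the shares as new. Our construction extends theirs. The upper bounds, the joint sets and the results on the bias are what we add. Nibbering et al.\ (2026) also use outcomes to test the auxiliary assumptions.}

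In Section 2, we set out the model and the principal strata. In Section 3, we derive the identified set for the defier shares. The bounds of Heinesen et al.\ (2022) are described there as sharp, but they compare only two values of the instrument. The remaining values can lower the upper bound from one half to nearly zero. Outcome data can tighten both ends further.

In Section 4, we turn to the bias. Its sharp bounds come from trimming two observed distributions and optimizing over one scalar, the complier share. They require no limit on the outcome or on effect heterogeneity.\footnote{Trimming is due to Horowitz and Manski (1995) and Lee (2009). Semenova et al.\ (2026) study trimming when the share of the target group is unidentified. They, and Bai, Huang, Moon, Santos, Shaikh and Vytlacil (2024), also characterize effects within principal strata in general models through programs over response types, of which there are exponentially many here. Explicit bounds are given by Cheng and Small (2006) for three arms with one-sided noncompliance, and by Lee and Salani\'e (2024) under targeting and positive selection restrictions.} For researchers who prefer to limit heterogeneity, we give the best possible bound based on the first stage.

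In Section 5, we ask whether comparable formulas exist for many fields under monotonicity alone. We show that it is then NP-hard even to distinguish a point-identified share or bias from one whose identified set is the whole trivial range.\footnote{Boushehrian et al.\ (2026) prove a different kind of limit. They show that sharp analytical bounds on the average treatment effect in a discrete IV model cannot be written with polynomially many linear expressions.}

\section{IV with any number of unordered treatments}

\subsection{Model and assumptions}

Individuals choose a field $d\in\{0,\dots,K\}$, where $K\ge2$ and field 0 is the stated next-best alternative. The instrument $Z$ takes each value in $\{0,\dots,K\}$ with positive probability. The outcome $y$ is real with $\E|y|<\infty$. Potential choices are $d^z$ and potential outcomes are $y^{j,z}$. With indicators $d_j=1[d=j]$ and $z_k=1[Z=k]$, the second and first stages are
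\[
y=\beta_0+\sum_{j=1}^K\beta_jd_j+\varepsilon,\qquad d_j=\alpha_j^0+\sum_{k=1}^K\alpha_j^kz_k+\nu_j .
\]
Let $A$ be the $K\times K$ matrix with $\alpha_j^k$ in row $k$ and column $j$. We maintain the assumptions of Heinesen et al.\ (2022).

\begin{assumption}[IV assumptions]\label{a:iv}\
\begin{enumerate}
\item[(a)] Exclusion: $y^{j,z}=y^j$ for all $j,z$.
\item[(b)] Independence: $(y^0,\dots,y^K,d^0,\dots,d^K)$ is independent of $Z$.
\item[(c)] Rank: $A$ is nonsingular.
\item[(d)] Monotonicity: $d^z=j$ implies $d^j=j$, for all $j,z$.
\end{enumerate}
\end{assumption}

Until Section 5 we also use the following condition.

\begin{assumption}[Single default]\label{a:def}
Each individual has a field $j^*$ such that $d^z\in\{z,j^*\}$ for all $z$.
\end{assumption}

The default $j^*$ is unobserved, varies across individuals, and need not equal $0$ or $d^0$. With three fields, Assumption \ref{a:def} follows from monotonicity: someone who declines two assignments never chooses either of those fields, and so chooses the third both times. For any $K$, it holds if individuals maximize utility without ties and assignment $z$ raises the utility of field $z$ only. It is weaker than monotonicity and irrelevance together, which amount to $j^*=d^0$.

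\subsection{Principal strata}

Throughout, a subscript $kj$ ranges over distinct $k,j\in\{1,\dots,K\}$. Under Assumption \ref{a:def}, everyone with $d^k\ne d^0$ belongs to exactly one group in Table \ref{t:strata}. We write $ID_k=\bigcup_jID_{kj}$ and $ND_k=\bigcup_jND_{kj}$. Irrelevance rules out the groups $ID_k$, and the next-best assumption rules out the groups $ND_k$. We impose neither.

\begin{table}[ht]
\centering
\caption{Groups that respond to instrument $k$}\label{t:strata}
\begin{tabular}{llcc}
\toprule
Group & & $d^0$ & $d^k$\\
\midrule
Compliers & $C_k$ & $0$ & $k$\\
Irrelevance defiers & $ID_{kj}$ & $0$ & $j$\\
Next-best defiers & $ND_{kj}$ & $j$ & $k$\\
\bottomrule
\end{tabular}
\end{table}

Let $x_{kj}=P(ID_{kj})$, and let $m_k=\sum_{j=1}^K\alpha_j^k$ be the share that instrument $k$ moves out of field 0. Counting the flows into and out of fields $j$ and $0$ gives
\begin{equation}\label{e:shares}
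P(ND_{kj})=x_{kj}-\alpha_j^k,\qquad P(C_k)=m_k-\sum_jx_{kj}.
\end{equation}
The array $x$ therefore determines all the shares. When $P(C_k)>0$, the LATE is $\tau_k=\E[y^k-y^0\mid C_k]$ and the bias is $\beta_k^{IV}-\tau_k$. The \emph{identified set} of a quantity is the set of its values across all models that satisfy the stated assumptions and generate the observed distribution of $(y,d,Z)$.

\subsection{Observable quantities}

Let $\mu$ be the distribution of $y$. Integrals are with respect to $\mu$ unless indicated, and inequalities between functions hold $\mu$-almost everywhere. For a group $G\subseteq\{d^j=j\}$, the \emph{density of $y^j$ on $G$} is the $\mu$-density of $B\mapsto P(y^j\in B,\,G)$. It integrates to $P(G)$.

Let $p_j^z$ be the density of $B\mapsto P(y\in B,\,d=j\mid Z=z)$. By exclusion and independence, this is the density of $y^j$ on $\{d^z=j\}$. Define
\[
e_j=\max_{z\ne j}p_j^z,\qquad r_j=p_j^j-e_j,\qquad s=1-\sum_{j=0}^K\int e_j .
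\]
The envelope $e_j$ is the part of $p_j^j$ that must come from individuals with default $j$, and $r_j$ is the remainder. The slack $s$ is the population share that the envelopes leave unused. The conditions $r_j\ge0$ and $s\ge0$ are the testable implications of Bai, Huang and Tabord-Meehan (2026), written in terms of densities.

\section{Sharp bounds on the shares of defiers}

\subsection{Using choices and outcomes}

Define three observable numbers $\lo x_{kj}\le x^\circ_{kj}\le\hi x_{kj}$ by
\[
\lo x_{kj}=\int(p_j^k-p_j^0)^+,\qquad
x^\circ_{kj}=\int\min\{p_j^k,\,e_j-p_j^0\},\qquad
\hi x_{kj}=\int\min\{p_j^k,\,p_j^j-p_j^0\},
\]
where $u^+=\max\{u,0\}$.

\begin{prop}\label{p:shares}
Suppose Assumptions \ref{a:iv}--\ref{a:def} hold.
\begin{enumerate}
\item[(a)] For a given instrument $k$, the identified set for $(x_{kj})_j$ is defined by
\begin{equation}\label{e:one}
\lo x_{kj}\le x_{kj}\le\hi x_{kj}\ \text{ for all }j,\qquad \sum_j(x_{kj}-x^\circ_{kj})^+\le s .
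\end{equation}
\item[(b)] The identified set for the whole array consists of all $x\ge\lo x$ such that, for every array $\lambda\ge0$,
\[
\sum_{k,j}\lambda_{kj}(x_{kj}-x^\circ_{kj})\le s+\sum_{j=1}^K\int\!\!\int_{e_j(y)}^{p_j^j(y)}\big(\psi_j(y,t)-1\big)^+\,dt\,d\mu(y),
\]
where $\psi_j(y,t)=\sum_k\lambda_{kj}1[t<p_j^0(y)+p_j^k(y)]$.
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix \ref{x:shares}.
\end{proof}

Up to the level $x^\circ_{kj}$, defiers can be found among the individuals whom the data already show to have default $j$. Each further defier must come out of the slack $s$, and all fields draw on the same slack.

\subsection{Using only the first stage}

Without outcome data, the joint set takes a simple form.

\begin{cor}\label{c:first}
Suppose Assumptions \ref{a:iv}--\ref{a:def} hold and only the first stage is used. The identified set for $x$ is the polytope $\mathcal X$ defined by
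\[
(\alpha_j^k)^+\le x_{kj}\le\alpha_j^0+\alpha_j^k\ \text{ for all }k,j,\qquad \sum_{j=1}^K\max_kx_{kj}\le\min_{1\le k\le K}m_k .
\]
\end{cor}
\begin{proof}
See Appendix \ref{x:shares}.
\end{proof}

The last inequality links the instruments. Irrelevance defiers who move to different fields are different people, and all of them leave field 0 under every instrument. Together they cannot outnumber those whom the weakest instrument moves out of field 0.

\subsection{Three fields}

\begin{cor}\label{c:three}
Suppose $K=2$ and Assumption \ref{a:iv} holds. The identified set for $(x_{12},x_{21})$ is defined by
\begin{equation}\label{e:three}
\lo x\le x\le\hi x,\qquad (x_{12}-\lo x_{12})+(x_{21}-\lo x_{21})\le s .
\end{equation}
If only the first stage is used, the sharp bounds are
\[
(-\alpha_2^1)^+\le P(ND_1)\le\min\big\{\alpha_2^0,\ \ \alpha_1^1-(\alpha_1^2)^+,\ \ \alpha_2^2-\alpha_2^1-(-\alpha_1^2)^+\big\},
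\]
with $P(ID_1)=P(ND_1)+\alpha_2^1$.
\end{cor}
\begin{proof}
See Appendix \ref{x:shares}.
\end{proof}

The upper bound of Heinesen et al.\ (2022) is $\min\{\alpha_2^0,\alpha_1^1\}$. It is valid, but it ignores the group with $Z=2$, and the loss can be almost total. Let $\alpha_2^0=\alpha_1^1=1/2$ and $\alpha_2^2=\epsilon\in(0,1/2)$, with all other coefficients zero. Their interval for $P(ND_1)$ is $[0,1/2]$, whereas the identified set is $[0,\epsilon]$.

\section{Sharp bounds on the bias if auxiliary assumptions fail}

\subsection{Assuming nothing about heterogeneity}

For $j\in\{0,k\}$, let $f_j^k$ be the density of $y^j$ on $C_k$. Part of this density is pinned down by the other instruments. For example, someone who chooses $k$ under a third assignment, but not under assignment 0, must belong to $C_k$. These parts are
\[
a_k^k=e_k-p_k^0,\qquad a_0^k=e_0-p_0^k .
\]
The rest of the complier mass comes from $r_j$. Let $Q_j(t)=\inf\{u:\int_{y\le u}r_j\ge t\}$ and $R_j=\int r_j$. For a complier share $c$, taking the missing mass $n_j=c-\int a_j^k$ from the bottom or the top of $r_j$ gives the outcome totals
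\[
\lo M_j(c)=\int y\,a_j^k+\int_0^{n_j}Q_j(t)\,dt,\qquad
\hi M_j(c)=\int y\,a_j^k+\int_0^{n_j}Q_j(R_j-t)\,dt .
\]
Finally, let
\begin{align*}
L_k(c)&=\frac{\lo M_k(c)-\hi M_0(c)}{c}, &
\lo c_k&=m_k-\min\Big\{\sum_j\hi x_{kj},\ s+\sum_jx^\circ_{kj}\Big\},\\
U_k(c)&=\frac{\hi M_k(c)-\lo M_0(c)}{c}, &
\hi c_k&=m_k-\sum_j\lo x_{kj}.
\end{align*}
The next proposition is our main result.

\begin{prop}\label{p:bias}
Suppose Assumptions \ref{a:iv}--\ref{a:def} hold, and fix an instrument $k$.
\begin{enumerate}
\item[(a)] The joint identified set for $(x_{kj})_j$, $f_0^k$ and $f_k^k$ is defined by \eqref{e:one} and
\begin{equation}\label{e:dens}
a_i^k\le f_i^k\le a_i^k+r_i,\qquad \int f_i^k=m_k-\sum_jx_{kj},\qquad i\in\{0,k\}.
\end{equation}
\item[(b)] The identified set for $P(C_k)$ is $[\lo c_k,\hi c_k]$. Given $P(C_k)=c>0$, the identified set for $\tau_k$ is $[L_k(c),U_k(c)]$. The identified set for the bias is the interval
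\[
\bigcup_{c\in[\lo c_k,\hi c_k],\ c>0}\big[\beta_k^{IV}-U_k(c),\ \beta_k^{IV}-L_k(c)\big],
\]
which is closed and bounded if $\lo c_k>0$.
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix \ref{x:bias}.
\end{proof}

The result also covers the cases where only one auxiliary assumption fails. By \eqref{e:shares}, ruling out either type of defier forces $x_{kj}=(\alpha_j^k)^+\le\lo x_{kj}$, and so $x=\lo x$. The models that we construct for $c=\hi c_k$ have $x=\lo x$. The sharp interval for $\tau_k$ under either assumption is therefore $[L_k(\hi c_k),U_k(\hi c_k)]$. If both hold, all of $r_0$ and $r_k$ belongs to compliers, and we recover the point identification result of Kirkeboen et al.\ (2016).

With three fields we can describe both complier groups at once. This determines the joint identified set for the two biases and the four defier shares.

\begin{cor}\label{c:joint}
Suppose $K=2$ and Assumption \ref{a:iv} holds. The identified set for $(x,f_0^1,f_1^1,f_0^2,f_2^2)$ is defined by \eqref{e:three}, by \eqref{e:dens} for $k=1,2$, and by
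\[
x_{21}\le\int\min\{p_1^2,f_1^1\},\qquad x_{12}\le\int\min\{p_2^1,f_2^2\},\qquad f_0^1+f_0^2\ge a_0^1+a_0^2+r_0 .
\]
\end{cor}
\begin{proof}
See Appendix \ref{x:bias}.
\end{proof}

We illustrate with the hypothetical data in Table \ref{t:ex}. Here $\alpha_1^1=0.5$, $\alpha_2^2=0.15$ and $\beta_1^{IV}=0.1$. Both off-diagonal coefficients are zero. The first-stage test of Heinesen et al.\ (2022) thus finds no violation, and their bounds on $P(ID_1)=P(ND_1)$ are $[0,0.3]$.

\begin{table}[ht]
\centering
\caption{A binary outcome and three fields}\label{t:ex}
\begin{tabular}{lccc}
\toprule
 & $d=0$ & $d=1$ & $d=2$\\
\midrule
$Z=0$ & (30, 30) & (5, 5) & (20, 10)\\
$Z=1$ & (5, 5) & (35, 25) & (10, 20)\\
$Z=2$ & (15, 30) & (5, 5) & (20, 25)\\
\midrule
$e_j$ & (15, 30) & (5, 5) & (20, 20)\\
$r_j$ & (15, 0) & (30, 20) & (0, 5)\\
\bottomrule
\end{tabular}

\smallskip
{\footnotesize\textbf{Note:} Each pair gives the mass at $y=0$ and at $y=1$, in percent of an assignment group.}
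\end{table}

We have $s=0.05$, $\lo x_{12}=0.10$ and $\hi x_{12}=0.15$. The identified set for each of the two defier shares is $[0.10,0.15]$, and $c\in[0.35,0.40]$. Moreover, $L_1(c)=(c-0.55)/c$ and $U_1(c)=-0.05/c$. The identified set for $\tau_1$ is therefore $[-4/7,-1/8]$. The IV estimand is positive, yet the LATE is negative in every model that fits the data. The upper endpoint is attained with the fewest defiers, so it is not enough to evaluate the bounds at the largest defier share.

\subsection{Assuming bounded heterogeneity}

Heinesen et al.\ (2022) argue that the bias is small if defiers are few or have effects similar to those of compliers. We now give this argument its optimal quantitative form. Define the gaps in causal effects
\[
\Delta^I_{kj}=\E[y^j-y^0\mid ID_{kj}]-\tau_j,\qquad
\Delta^N_{kj}=\E[y^k-y^j\mid ND_{kj}]-(\tau_k-\tau_j),
\]
set to zero for groups of probability zero. Let $w_{lk}$ be the entries of $A^{-1}$, and let
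\[
\Gamma_l=\max_{x\in\mathcal X}\ \sum_{k,j}|w_{lk}|\,(2x_{kj}-\alpha_j^k).
\]

\begin{prop}\label{p:het}
Suppose Assumptions \ref{a:iv}--\ref{a:def} hold and $P(C_k)>0$ for all $k$. Then
\begin{equation}\label{e:decomp}
\beta_l^{IV}-\tau_l=\sum_{k,j}w_{lk}\big[P(ID_{kj})\Delta^I_{kj}+P(ND_{kj})\Delta^N_{kj}\big].
\end{equation}
If all gaps are at most $\delta$ in absolute value, then $|\beta_l^{IV}-\tau_l|\le\delta\,\Gamma_l$. The constant is optimal whenever
\begin{equation}\label{e:strict}
\sum_{j=0}^K\max_{z\ne j}P(d=j\mid Z=z)<1 .
\end{equation}
In that case, every $b$ with $|b|<\delta\,\Gamma_l$ is the bias in some model with gaps at most $\delta$, the same first stage and the same $\E[y\mid Z]$.
\end{prop}
\begin{proof}
See Appendix \ref{x:het}.
\end{proof}

For $K=2$, equation \eqref{e:decomp} collects the nine bias terms of Heinesen et al.\ (2022) into four.\footnote{The identity itself is standard IV algebra; compare the weights in Bhuller and Sigstad (2024). The new part is the optimal constant.} Condition \eqref{e:strict} always holds with weak inequality, so it excludes only boundary cases. By Corollary \ref{c:first}, $\Gamma_l$ is the value of a linear program in $K^2$ variables that requires only first-stage coefficients. In Table \ref{t:ex}, $\Gamma_1=0.6$, whereas the earlier bounds on the shares would give $1.2$.

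\section{Assuming only monotonicity}

One would like to have formulas of this kind for every $K$ under Assumption \ref{a:iv} alone. With four or more fields, monotonicity lets an individual fall back on different fields under different assignments. The groups in Table \ref{t:strata} remain well defined, but bounding their shares and effects becomes intractable.

\begin{prop}\label{p:hard}
Suppose only Assumption \ref{a:iv} is imposed. Take as input $K$ and a rational distribution of $(y,d,Z)$ with binary $y$ that is known to be consistent with this assumption. It is NP-hard to distinguish the two cases in each of the following.
\begin{enumerate}
\item[(a)] The identified sets for $P(ID_1)$ and $P(ND_1)$ both equal $\{0\}$, or both equal $[0,1/2]$.
\item[(b)] These sets both equal $\{1/2\}$, or both equal $[0,1/2]$.
\item[(c)] The identified set for $\beta_1^{IV}-\tau_1$ equals $\{0\}$, or equals $[-1,1]$.
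\end{enumerate}
Parts (a) and (b) also hold if only the first stage is used.
\end{prop}
\begin{proof}
See Appendix \ref{x:hard}.
\end{proof}

In the instances that we construct, $[0,1/2]$ is the interval given by the formula of Heinesen et al.\ (2022), and $[-1,1]$ is the logical range of the bias. Unless $\mathrm{P}=\mathrm{NP}$, any valid bounds computable in polynomial time must sometimes cover these whole ranges although the parameter is point identified. The result concerns growing $K$. For small $K$ and a discrete outcome, linear programming over response types remains available.

\section{Conclusion}

We determined what the data reveal about defiers and about the bias of IV when the irrelevance and next-best assumptions may fail. With three fields the answer needs only the usual IV assumptions. With more fields it carries over under a single default choice, and it is computationally hard under monotonicity alone.

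For more than three fields, we bound the shares jointly but the biases one at a time. We have not addressed sampling error. As in the model that we build on, all values of the instrument must be randomized within one population. In admissions data, where each applicant faces only the cutoff for her preferred field, this requires that applicants with different preferred fields be comparable.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bai, Y., Huang, S., Moon, S., Santos, A., Shaikh, A.~M., and Vytlacil, E.~J. (2024). Inference for treatment effects conditional on generalized principal strata using instrumental variables. arXiv:2411.05220.
\item Bai, Y., Huang, S., and Tabord-Meehan, M. (2026). Sharp testable implications of encouragement designs. arXiv:2411.09808, version of October 2026.
\item Ba\"iou, M. and Barahona, F. (2009). On the integrality of some facility location polytopes. \emph{SIAM Journal on Discrete Mathematics}, 23(2):665--679.
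\item Bhuller, M. and Sigstad, H. (2024). 2SLS with multiple treatments. \emph{Journal of Econometrics}, 242(1):105785.
\item Boushehrian, A., Badri, M.~R., Akbari, S., and Kiyavash, N. (2026). Fundamental limits and optimal methods for sharp analytical causal bounds in instrumental variable models. arXiv:2604.12802.
\item Cheng, J. and Small, D.~S. (2006). Bounds on causal effects in three-arm trials with non-compliance. \emph{Journal of the Royal Statistical Society B}, 68:815--836.
\item Garey, M.~R., Johnson, D.~S., and Stockmeyer, L. (1976). Some simplified NP-complete graph problems. \emph{Theoretical Computer Science}, 1(3):237--267.
\item Heinesen, E., Hvid, C., Kirkeb{\o}en, L., Leuven, E., and Mogstad, M. (2022). Instrumental variables with unordered treatments: Theory and evidence from returns to fields of study. arXiv:2209.00417. Published in \emph{Journal of Labor Economics}, 44(3):823--854, 2026.
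\item Horowitz, J.~L. and Manski, C.~F. (1995). Identification and robustness with contaminated and corrupted data. \emph{Econometrica}, 63(2):281--302.
\item Kirkeboen, L.~J., Leuven, E., and Mogstad, M. (2016). Field of study, earnings, and self-selection. \emph{Quarterly Journal of Economics}, 131(3):1057--1111.
\item Lee, D.~S. (2009). Training, wages, and sample selection: Estimating sharp bounds on treatment effects. \emph{Review of Economic Studies}, 76(3):1071--1102.
\item Lee, S. and Salani\'e, B. (2024). Treatment effects with targeting instruments. cemmap working paper CWP23/24.
\item Nibbering, D., Oosterveen, M., and Silva, P.~L. (2026). Instrumental variables with treatment clusters. arXiv:2611.13313.
\item Semenova, V., Khandamiryan, G., and Korobka, Y. (2026). Efficient estimation of sharp bounds in a class of potential outcomes models. arXiv:2612.38350.
\end{list}}

\appendix
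\section{Proof of bounds on the shares}\label{x:shares}

\subsection{Necessary conditions}

Take any model satisfying Assumptions \ref{a:iv}--\ref{a:def}, and let $E_j=\bigcup_{z\ne j}\{d^z=j\}$. Everyone in $E_j$ has default $j$. The sets $E_0,\dots,E_K$ are therefore disjoint, and $E_j\subseteq\{d^j=j\}$. The density $g_j$ of $y^j$ on $E_j$ satisfies
\begin{equation}\label{e:g}
e_j\le g_j\le p_j^j\quad(j=0,\dots,K),\qquad \sum_{j=0}^K\int(g_j-e_j)\le s ,
\end{equation}
where the last inequality restates $\sum_j\int g_j\le1$. Since $ID_{kj}=\{d^k=j\}\setminus\{d^0=j\}$ and both sets lie in $E_j$, the density $v_{kj}$ of $y^j$ on $ID_{kj}$ satisfies
\begin{equation}\label{e:v}
(p_j^k-p_j^0)^+\le v_{kj}\le\min\{p_j^k,\,g_j-p_j^0\}.
\end{equation}

\subsection{Constructing a model}

\begin{lem}\label{l:build}
Let $p_j^z\ge0$ satisfy $\sum_j\int p_j^z=1$ for each $z$, and let $g$ and $v$ satisfy \eqref{e:g}--\eqref{e:v}. There are choices satisfying Assumption \ref{a:def}, disjoint events $F_0,\dots,F_K$, and outcomes $y^j$ defined on $F_j$, with the following properties.
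\begin{enumerate}
\item[(i)] On $F_j$, the default is $j$ and $y^j$ has density $g_j$.
\item[(ii)] For $z\ne j$, the event $\{d^z=j\}$ lies in $F_j$, and $y^j$ has density $p_j^z$ on it. On $ID_{kj}$, $y^j$ has density $v_{kj}$.
\item[(iii)] The event $H_j=\{d^j=j\}\setminus F_j$ has probability $\int(p_j^j-g_j)$. Any extension of the outcomes that gives each $y^j$ density $p_j^j-g_j$ on $H_j$, together with an independent $Z$, generates all the $p_j^z$.
\end{enumerate}
\end{lem}

\begin{proof}
Because $\sum_j\int g_j\le1$, we can take disjoint events $F_j$ on which $y^j$ has density $g_j$. Outside their union, set $d^z=z$ for all $z$. On $F_j$, given $y^j$, draw $T$ uniformly on $[0,g_j]$, where all functions are evaluated at $y^j$. For $z\ne j$ define
\[
I_j^z=\begin{cases}[0,\ p_j^z] & \text{if } j=0 \text{ or } z=0,\\[2pt]
[\,p_j^0+v_{zj}-p_j^z,\ \ p_j^0+v_{zj}\,] & \text{otherwise.}\end{cases}
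\]
Set $d^z=j$ if $z\neq j$ and $T\in I_j^z$, and $d^z=z$ otherwise. This gives (i).

By \eqref{e:g}--\eqref{e:v}, each $I_j^z$ is a subinterval of $[0,g_j]$ of length $p_j^z$. In the second case it contains the point $p_j^0$, so its part outside $I_j^0$ has length $v_{zj}$. This gives (ii).

By (ii), $P(d^j=j)=1-\sum_{i\ne j}\int p_i^j=\int p_j^j$, which gives the probability of $H_j$. After the extension, $y^j$ has density $p_j^j$ on $\{d^j=j\}=F_j\cup H_j$. Elsewhere it is never observed and can be set to a constant.
\end{proof}

Assumption \ref{a:def} implies monotonicity, and the rank condition depends only on the data. The constructed model therefore satisfies Assumption \ref{a:iv} when $p$ is the observed distribution. Convex combinations of the two sides of \eqref{e:v} attain every intermediate integral. Hence $x$ is in the identified set if and only if, for some $g$ satisfying \eqref{e:g},
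\begin{equation}\label{e:primal}
\lo x_{kj}\le x_{kj}\le\phi_{kj}(g):=\int\min\{p_j^k,\,g_j-p_j^0\}\qquad\text{for all }k,j.
\end{equation}

\subsection{Proof of Proposition \ref{p:shares}}

\emph{Part (a).} We have $\phi_{kj}(g)\le\hi x_{kj}$ and $\phi_{kj}(g)\le x^\circ_{kj}+\int(g_j-e_j)$. With \eqref{e:g} and \eqref{e:primal}, this shows that \eqref{e:one} is necessary.

Conversely, let \eqref{e:one} hold, and put the shares for all other instruments at their lower bounds. Set $g_0=e_0$, $g_k=e_k$, and $g_j=e_j$ whenever $x_{kj}\le x^\circ_{kj}$. For each remaining $j$, let $v^\circ$ and $\hi v$ be the integrands that define $x^\circ_{kj}$ and $\hi x_{kj}$, and set
\[
g_j=e_j+\gamma(\hi v-v^\circ),\qquad \gamma=\frac{x_{kj}-x^\circ_{kj}}{\hi x_{kj}-x^\circ_{kj}}\in(0,1].
\]
Since $0\le\hi v-v^\circ\le r_j$ and $\int(g_j-e_j)=x_{kj}-x^\circ_{kj}$, condition \eqref{e:g} holds. The function $v^\circ+\gamma(\hi v-v^\circ)$ integrates to $x_{kj}$ and is at most both $p_j^k$ and $g_j-p_j^0$. Thus \eqref{e:primal} holds.

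\emph{Part (b).} Let $\mathcal D$ be the set of arrays $x$ with $x\le\phi(g)$ for some $g$ satisfying \eqref{e:g}. The identified set is $\mathcal D\cap\{x\ge\lo x\}$. The set $\mathcal D$ is convex because $\phi$ is concave. It is also closed. Indeed, $p_j^j\le1/P(Z=j)$, so the admissible $g$ form a bounded, closed and convex, hence weakly compact, set in $L^2(\mu)^{K+1}$. Each $\phi_{kj}$ is concave and continuous, hence weakly upper semicontinuous. Since lowering coordinates preserves membership, $\mathcal D$ is the intersection of its supporting half-spaces with normals $\lambda\ge0$.

Fix $\lambda\ge0$. We may take $g_0=e_0$. Let $\Omega=\{(j,y,t):j\ge1,\ e_j(y)\le t<p_j^j(y)\}$, with the measure $|\cdot|$ given by $dt\,d\mu$ on each component, and let $B_g=\{(j,y,t)\in\Omega:t<g_j(y)\}$. The last condition in \eqref{e:g} reads $|B_g|\le s$. For every $\theta\ge0$,
\[
\sum_{k,j}\lambda_{kj}\big(\phi_{kj}(g)-x^\circ_{kj}\big)=\int_{B_g}\psi\ \le\ \theta s+\int_\Omega(\psi-\theta)^+ .
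\]
We show that equality holds for some $g$ and $\theta$. The function $\psi$ takes finitely many values and is nonincreasing in $t$. Thus $\{\psi>\theta\}$ and $\{\psi\ge\theta\}$ have the form $B_g$ up to null sets. Let $\theta$ be the least nonnegative number with $|\{\psi>\theta\}|\le s$. If $\theta=0$, take $B_g=\{\psi>0\}$. Otherwise $|\{\psi\ge\theta\}|>s$, and a convex combination of the two upper boundaries gives a region $B_g$ of measure $s$ between the two sets. In both cases there is equality.

So $x\in\mathcal D$ if and only if $\sum_{k,j}\lambda_{kj}(x_{kj}-x^\circ_{kj})\le\theta s+\int_\Omega(\psi-\theta)^+$ for all $\lambda\ge0$ and $\theta\ge0$. The case $\theta=0$ is a limit of the cases $\theta>0$, and these reduce to $\theta=1$ by rescaling $\lambda$.\qed

\subsection{Proof of Corollaries \ref{c:first} and \ref{c:three}}

Using only the first stage is the same as having a constant outcome, so that $p_j^z=P(d=j\mid Z=z)$. Condition \eqref{e:primal} then requires $(\alpha_j^k)^+\le x_{kj}\le p_j^k$. Given these inequalities, the smallest $g\ge e$ that satisfies \eqref{e:primal} is $g_0=e_0$ and $g_j=p_j^0+\max_kx_{kj}$. The condition $\sum_jg_j\le1$ becomes
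\[
\sum_{j=1}^K\max_kx_{kj}\le p_0^0-e_0=\min_km_k .
\]
It implies the rest of \eqref{e:g}, because $g_j\le1-\sum_{i\ne j}e_i\le1-\sum_{i\ne j}p_i^j=p_j^j$. This proves Corollary \ref{c:first}.

If $K=2$ and $\{j,k\}=\{1,2\}$, then $e_j-p_j^0=(p_j^k-p_j^0)^+$, so $x^\circ=\lo x$. Each of $g_1$ and $g_2$ enters \eqref{e:primal} for only one share. The argument for Proposition \ref{p:shares}(a) thus applies to the pair $(x_{12},x_{21})$ and gives \eqref{e:three}. With the first stage only, Corollary \ref{c:first} shows that $x_{12}$ ranges from $(\alpha_2^1)^+$ to
\[
\min\big\{\alpha_2^0+\alpha_2^1,\ \ \alpha_1^1+\alpha_2^1-(\alpha_1^2)^+,\ \ \alpha_1^2+\alpha_2^2-(\alpha_1^2)^+\big\}.
\]
Subtracting $\alpha_2^1$ gives the bounds on $P(ND_1)$.\qed

\section{Proof of bounds on the bias}\label{x:bias}

\subsection{Proof of Proposition \ref{p:bias}}

We use the two partitions
\begin{equation}\label{e:part}
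\{d^k=k\}=\{d^0=k\}\cup C_k\cup ND_k,\qquad \{d^0=0\}=\{d^k=0\}\cup C_k\cup ID_k .
\end{equation}
Members of $ND_k$ and $ID_k$ have a default other than $0$ and $k$.

\emph{Part (a), necessity.} By \eqref{e:part},
\[
E_k\setminus\{d^0=k\}\ \subseteq\ C_k\ \subseteq\ \{d^k=k\}\setminus\{d^0=k\}.
\]
Hence $a_k^k\le g_k-p_k^0\le f_k^k\le p_k^k-p_k^0=a_k^k+r_k$. Exchanging the roles of $0$ and $k$ gives the bounds on $f_0^k$. Both densities integrate to $P(C_k)$, which is given by \eqref{e:shares}. Condition \eqref{e:one} holds by Proposition \ref{p:shares}.

\emph{Part (a), sufficiency.} Take $g$ as in the proof of Proposition \ref{p:shares}(a), so that $g_0=e_0$ and $g_k=e_k$. Apply Lemma \ref{l:build} with functions $v$ that integrate to the chosen shares. Let $i\in\{0,k\}$. By \eqref{e:part} and properties (i)--(ii), $y^i$ has density $a_i^k$ on $C_k\cap F_i$. The event $C_k\setminus F_i\subseteq H_i$ therefore has probability $\int(f_i^k-a_i^k)$. The rest of $H_i$ has probability $\int(a_i^k+r_i-f_i^k)$.

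Both integrands are nonnegative. We can thus draw $y^i$ with density $f_i^k-a_i^k$ on the first event and $a_i^k+r_i-f_i^k$ on the second. These add up to $r_i=p_i^i-g_i$, as (iii) requires, and $y^i$ has density $f_i^k$ on $C_k$. For every other field $j$, draw $y^j$ on $H_j$ with density $p_j^j-g_j$.

\emph{Part (b).} Under \eqref{e:one}, the total $\sum_jx_{kj}$ takes every value from $\sum_j\lo x_{kj}$ to $\min\{\sum_j\hi x_{kj},\,s+\sum_jx^\circ_{kj}\}$. This gives the set for $P(C_k)$. Fix $c>0$ in this set. Applying the necessity of (a) to a model with $P(C_k)=c$ shows that $0\le n_i\le R_i$.

By (a), the functions $h_i=f_i^k-a_i^k$ vary independently over all $0\le h_i\le r_i$ with $\int h_i=n_i$. The integral $\int yh_i$ is smallest when $h_i$ is the lower tail of $r_i$ with mass $n_i$, splitting an atom if necessary. It is largest at the upper tail. By convexity, $\int yf_i^k$ takes every value in $[\lo M_i(c),\hi M_i(c)]$. So $\tau_k$ takes every value in $[L_k(c),U_k(c)]$ and no other. Finally, $L_k$ and $U_k$ are finite and continuous for $c>0$. The union is therefore an interval, and it is compact when $\lo c_k>0$.\qed

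\subsection{Proof of Corollary \ref{c:joint}}

Let $\{j,k\}=\{1,2\}$ and $q_k=a_0^k+r_0-f_0^k$. By \eqref{e:part}, $q_k$ is the density of $y^0$ on $ID_k$. The last inequality of the corollary says that $q_1+q_2\le r_0$. It is necessary because $ID_1$, $ID_2$ and $E_0$ are disjoint subsets of $\{d^0=0\}$. The first two inequalities are necessary because $ID_{kj}\subseteq C_j\cap\{d^k=j\}$.

For sufficiency, note that $a_j^j=(p_j^k-p_j^0)^+\le\min\{p_j^k,f_j^j\}$. Choose $v_{kj}$ between these two functions with integral $x_{kj}$. Set $g_j=p_j^0+v_{kj}$ and $g_0=e_0$. Then $e_j\le g_j\le p_j^0+f_j^j\le p_j^j$ and $\int(g_j-e_j)=x_{kj}-\lo x_{kj}$, so Lemma \ref{l:build} applies by \eqref{e:three}.

The outcome $y^j$ has density $v_{kj}$ on $C_j\cap F_j$. Give it density $f_j^j-v_{kj}$ on $C_j\setminus F_j$ and $p_j^j-p_j^0-f_j^j$ on $ND_j$. Give $y^0$ density $q_1$ on $ID_1$, density $q_2$ on $ID_2$, and density $r_0-q_1-q_2$ on the rest of $H_0$. Each of these functions is nonnegative and integrates to the probability of its event. They add up as (iii) requires, and by \eqref{e:part} the compliers have the prescribed densities.\qed

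\section{Proof of the bound under limited heterogeneity}\label{x:het}

Let $\rho_k=\E[y\mid Z=k]-\E[y\mid Z=0]$, so that $A\beta^{IV}=\rho$. By Table \ref{t:strata},
\[
\rho_k=P(C_k)\tau_k+\sum_jP(ID_{kj})(\tau_j+\Delta^I_{kj})+\sum_jP(ND_{kj})(\tau_k-\tau_j+\Delta^N_{kj}).
\]
Since $\alpha_k^k=P(C_k)+P(ND_k)$ and $\alpha_j^k=P(ID_{kj})-P(ND_{kj})$, this reads $\rho=A\tau+\xi$, where
\[
\xi_k=\sum_j\big[P(ID_{kj})\Delta^I_{kj}+P(ND_{kj})\Delta^N_{kj}\big].
\]
This proves \eqref{e:decomp}. The bound follows because $P(ID_{kj})+P(ND_{kj})=2x_{kj}-\alpha_j^k$ and $x\in\mathcal X$. We now assume \eqref{e:strict} and construct a model with bias $b$.

\emph{Choices.} Call a vector $(d^0,\dots,d^K)$ a type. Let $t^*$ be the type that follows every assignment. Let $t(j,z)$ be the type that chooses $j$ under assignment $z$ and follows all other assignments. Let $\mathcal T$ consist of $t^*$ and all $t(j,z)$ with $j\ge1$, $z\ne j$ and $P(d=j\mid Z=z)>0$. Write $\Pi$ for the matrix of the probabilities $P(d=j\mid Z=z)$, and $\Pi_t$ for the zero--one matrix generated by type $t$.

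Condition \eqref{e:strict} implies that each diagonal entry of $\Pi$ exceeds all other choice probabilities for the same field, by the inequality used to prove Corollary \ref{c:first}. In particular, the diagonal is positive. For small $\epsilon>0$,
\[
\Pi'=\Big(\Pi-\epsilon\sum_{t\in\mathcal T}\Pi_t\Big)\Big/\big(1-\epsilon|\mathcal T|\big)
\]
is therefore a stochastic matrix that also satisfies \eqref{e:strict}. By Lemma \ref{l:build} with a constant outcome and $g=e$, some distribution of types satisfying Assumption \ref{a:def} generates $\Pi'$. Hence $\Pi$ is generated by such a distribution with positive mass on every type in $\mathcal T$. Mix a small amount of it with a distribution that attains $\Gamma_l$. We obtain a distribution $\pi$ that is positive on $\mathcal T$ and whose shares satisfy
\[
\Gamma':=\sum_{k,j}|w_{lk}|(2x_{kj}-\alpha_j^k)>|b|/\delta .
\]

\emph{Outcomes.} Set $\sigma_k=\operatorname{sign}(w_{lk})\,b/\Gamma'$, so that $|\sigma_k|\le\delta$. Set $\xi_k=\sigma_k\sum_j(2x_{kj}-\alpha_j^k)$ and $\tau=\beta^{IV}-A^{-1}\xi$. Let $y^0=\kappa$ be a constant and let $y^j=\kappa+\tau_j+\eta^j$ for $j\ge1$. Here $\eta^j$ depends only on the type, and it is zero except in the following cases:
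\begin{itemize}
\item on $t(j,k)\in\mathcal T$ with $k\ge1$, let $\eta^j=\sigma_kP(ID_{kj})/\pi(t(j,k))$;
\item on $t(j,0)\in\mathcal T$, let $\eta^k=\sigma_kP(ND_{kj})/\pi(t(j,0))$ for each $k\notin\{0,j\}$;
\item on $t^*$, which lies in every $C_j$, choose each $\eta^j$ so that $\E[\eta^j\mid C_j]=0$.
\end{itemize}
The LATEs are then the $\tau_j$. If $ID_{kj}$ has positive probability, it contains exactly one type in $\mathcal T$, namely $t(j,k)$. The same holds for $ND_{kj}$ and $t(j,0)$. The gap of each such group is thus $\sigma_k$. The reduced form is $A\tau+\xi=\rho$, and $\kappa$ can be chosen to match $\E[y\mid Z=0]$. The bias is $\sum_kw_{lk}\xi_k=b$.\qed

\section{Proof of hardness under monotonicity alone}\label{x:hard}

We use the fact that deciding whether a graph of maximum degree at most four is 3-colorable is NP-complete (Garey et al., 1976).

\subsection{From stable sets to first stages}

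A set of vertices is \emph{stable} if it contains no edge.\footnote{Monotone types are the feasible assignments of a facility location problem of the kind studied by Ba\"iou and Barahona (2009). Links between such problems and stable sets are well known.} Let $\mathcal H$ be a graph that has vertices named $0$ and $1$. Give its vertices weights $\omega_u\in(0,1)$ with $\omega_u+\omega_v<1$ on every edge $uv$. Create one field for each vertex, one for each edge, and an additional field named $2$. The choice probabilities are as follows:
\begin{itemize}
\item under $Z=2$, everyone chooses $2$;
\item under $Z=u$, a share $\omega_u$ chooses $u$ and the rest choose $2$;
\item under $Z=uv$, shares $\omega_u$ and $\omega_v$ choose $u$ and $v$, and the rest choose $uv$.
\end{itemize}
In this order of the fields, the matrix $\Pi$ of choice probabilities is triangular with a positive diagonal. Subtracting row 0 from the other rows and adding the other columns to column 0 shows that $\det A=\det\Pi\ne0$. So the rank condition holds.

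In a monotone model with this first stage, let $S$ be the random set of vertices $u$ with $d^u=u$. Then $P(u\in S)=\omega_u$. For an edge $uv$, the event $\{d^{uv}=u\}$ is contained in $\{u\in S\}$ and has the same probability. The two events coincide almost surely, and likewise for $v$. Hence $S$ is stable almost surely.

Conversely, take any random stable set $S$ with $P(u\in S)=\omega_u$. Set $d^2=2$. Set $d^u=u$ if $u\in S$ and $d^u=2$ otherwise. Let $d^{uv}$ be the endpoint that lies in $S$ if there is one, and $uv$ otherwise. These choices are monotone and generate $\Pi$. The possible laws of $S$ are thus exactly the laws on stable sets with marginals $\omega$.

\subsection{The reduction}

Let $\mathcal G$ have maximum degree at most four. Build $\mathcal H$ as follows.
\begin{itemize}
\item Vertex $0$ has weight $1/2$. Vertices $1,1',1''$ form a triangle with weights $1/2,1/4,1/4$. Let $B$ be one of the two blocks $\{1\}$ and $\{1',1''\}$.
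\item For each vertex $v$ of $\mathcal G$, add a clique $v_1,v_2,v_3,v_a,v_b$ with weights $1/6,1/6,1/6,1/4,1/4$. Join $v_a$ to $0$, and join $v_b$ to every vertex of $B$.
\item For each edge $uv$ of $\mathcal G$, join $u_i$ to $v_i$ for $i=1,2,3$.
\end{itemize}
The weights on any edge sum to at most $3/4$. The triangle and each five-vertex clique have total weight one, so $S$ contains exactly one vertex of each almost surely. Let $X=1[0\in S]$ and $X'=1[S\cap B\ne\emptyset]$. Both have mean $1/2$. Put $q=P(X=X'=1)\le1/2$. We claim that the set of possible values of $q$ is $[0,1/2]$ if $\mathcal G$ is 3-colorable, and $\{0\}$ otherwise.

If $X=X'=1$, then $S$ contains no $v_a$ or $v_b$. It contains one $v_i$ for each $v$, and stability makes this a proper 3-coloring. So $q>0$ implies that $\mathcal G$ is 3-colorable.

In the next two constructions, $X'$ determines which block $S$ meets, and a fair coin chooses between $1'$ and $1''$ when needed. To obtain $q=0$, let $(X,X')$ be $(1,0)$ or $(0,1)$ with equal probability. By the degree bound, $\mathcal G$ has a proper coloring with colors in $\{1,\dots,6\}$. Permute the six colors independently and uniformly at random. If $v$ has color $i\le3$, put $v_i$ in $S$. Otherwise put in $v_b$ when $X=1$ and $v_a$ when $X=0$. The set $S$ is stable and has marginals $\omega$. In particular, the first stage is always consistent with Assumption \ref{a:iv}.

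To obtain $q=1/2$ when $\mathcal G$ is 3-colorable, let $(X,X')$ be $(1,1)$ or $(0,0)$ with equal probability. In the first case, use a proper 3-coloring with uniformly permuted colors. In the second, put in all the $v_a$ or all the $v_b$ according to a fair coin. Again $S$ is stable with marginals $\omega$. Mixing the two constructions proves the claim.

\subsection{Proof of Proposition \ref{p:hard}}

Let $Z$ be uniform, and let $y$ be a fair coin independent of $(d,Z)$. This distribution can be written down in time polynomial in the size of $\mathcal G$. Any model of the choices reproduces it if the $y^j$ are independent fair coins. The outcome therefore carries no information about the shares.

We have $ID_1=\{0\in S,\,1\notin S\}$ and $ND_1=\{0\notin S,\,1\in S\}$, and these have equal probability. That probability is $q$ if $B=\{1',1''\}$, and $1/2-q$ if $B=\{1\}$. The claim gives (a) and (b).

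For (c), take $B=\{1',1''\}$ and note that $\beta_1^{IV}=0$. If $\mathcal G$ is not 3-colorable, then $C_1=\{d^0=0\}=\{d^1=1\}$ almost surely. Hence $\tau_1=1/2-1/2=0$.

If $\mathcal G$ is 3-colorable, choose $q=1/4$, so that $C_1$, $ID_1$ and $ND_1$ each have probability $1/4$. Fix $t\in[0,1]$. Let $y^1$ be Bernoulli with mean $t$ on $C_1$ and $1-t$ on $ND_1$. Let $y^0$ be Bernoulli with mean $1-t$ on $C_1$ and $t$ on $ID_1$. Let all remaining potential outcomes be independent fair coins. Each event $\{d^z=1\}$ is null or equals $C_1\cup ND_1$, and each event $\{d^z=0\}$ is null or equals $C_1\cup ID_1$. The model thus reproduces the data, and $\tau_1=2t-1$. The bias takes every value in $[-1,1]$, and no other value is possible with a binary outcome.\qed

\end{document}
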